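\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Scan}{\textup{\textsc{Scan}}}

\title{Private Hitting Set in FPT Time: A Short Proof and a Sharper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the $d$-Hitting Set problem under $\eps$-differential privacy ($\eps$-DP). Kamath, Kumar and Manurangsi (2026) showed that a private encoder running in fixed-parameter tractable time can publish a permutation of the vertices that decodes to a $(1 + O(\log(d + 1/\eps)/\eps))$-approximate solution.

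We give a short, self-contained proof of their theorem. Our encoder scans the vertices and edges together in a random order, and applies rejection sampling to the resulting permutation. The scan is analyzed by one swap (for privacy) and one count (for utility). The same proof improves the ratio to $1 + O((\log d)/\eps)$ and removes $\eps$ from the running time.
\end{abstract}

\section{Introduction}

The edges of a graph often record facts that people wish to keep to themselves, such as who has met whom. Differential Privacy (DP) lets us optimize over such a graph while limiting what the result says about any one edge. Call two hypergraphs on the same public vertex set \emph{neighbors} if one is obtained from the other by adding an edge.

\begin{definition}[Differential Privacy \cite{DMNS06}]
A randomized algorithm $\cM$ with finitely many outputs is \emph{$\eps$-DP} if $\Pr[\cM(G) = o] \le e^{\eps} \Pr[\cM(G') = o]$ for every output $o$ and all neighbors $G, G'$.
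\end{definition}

A small vertex cover cannot be published privately, since it certifies that the omitted vertices span no edge. Gupta et al.~\cite{GLMRT10} therefore publish a permutation of the vertices and let each edge take its earlier endpoint. This \emph{implicit representation} gives a $(2 + O(1/\eps))$-approximation in polynomial time. Kamath, Kumar and Manurangsi~\cite{KKM26} recently showed that the ratio can approach $1$ if the permutation may be computed in Fixed-Parameter Tractable (FPT) time. Their main algorithmic result is the following, where $k$ bounds the optimum and $N$ is the input size.\footnote{The polynomial factor is written as $n^{O(1)}$ in \cite{KKM26}, where $n$ is the number of vertices. This is the same for fixed $d$. We write $N^{O(1)}$ so that reading the input is accounted for when $d$ grows.}

\begin{theorem}[{\cite[Section 3.1]{KKM26}}] \label{thm:kkm}
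For every $\eps > 0$, $d$-Hitting Set admits an $\eps$-DP implicit representation scheme with approximation ratio $1 + O\big(\frac{\log(d + 1/\eps)}{\eps}\big)$ whose encoder runs in time $(d + 1/\eps)^{O(k)} \cdot N^{O(1)}$.
\end{theorem}

The only earlier proof we know is the original one, which has two stages. The first shows that the sampler of \cite{GLMRT10} is optimal with probability $(d + 1/\eps)^{-O(k)}$. The noise in that sampler grows over time. Its privacy is proved by multiplying likelihood ratios over all steps, and its utility by a backward induction on two parameters, which shows that the optimum can be collected before the noise gets too large. The second stage adds Laplace noise to the cost of each sample, invokes the Generalized AboveThreshold theorem of \cite{GKKKMZ25}, and integrates a tail bound.

\subsection{Our Contributions}

We prove Theorem~\ref{thm:kkm} from first principles, with the same representation and decoder, and with $d$ in place of $d + 1/\eps$ in both bounds (Theorem~\ref{thm:main}). We keep the sample-then-select plan of \cite{KKM26} but replace both stages. The other algorithms and the lower bounds in \cite{KKM26} are not treated here.

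\paragraph{Sampling via a Random Scan.}
We shuffle the vertices and edges \emph{together} and read them once. A vertex puts itself on a list. An edge that is not yet hit puts, with probability $p$, one of its vertices on the list. Whatever an edge does could have been done by a vertex in its position, so privacy follows by swapping the two. Moreover, each step that matters picks an optimal vertex with probability at least $\frac{p}{d(d+1)}$, however late it occurs. There is thus no noise schedule and no deadline to meet, and the induction is not needed.

Taking a random vertex of a random uncovered edge is Pitt's algorithm~\cite{Pitt85}, and mixing it with uniformly random vertices for privacy is due to \cite{GLMRT10}. The probability $p$ comes from Ghazi et al.~\cite{GKKMS24}, who observed that subsampling turns one-sided privacy into two-sided privacy. Our contribution is to combine these in a single scan, together with the swap and the count that analyze it.

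\paragraph{Selection via Rejection Sampling.}
We accept a sample with probability exponentially small in its excess cost. This is the exponential mechanism~\cite{MT07} with the scan as its base measure, and its utility is one application of Jensen's inequality. To bound the running time privately, we make a uniformly random number of attempts. Random stopping for private selection goes back to Liu and Talwar~\cite{LT19}, and the uniform distribution was used by Cohen et al.~\cite{CLNSS23}. We need none of their theorems, since our output probabilities have a closed form from which privacy can be read off.

\section{Preliminaries}

Throughout, $G = (V, E)$ is a hypergraph with $n$ vertices whose edges are nonempty and have size at most $d$. As in \cite{KKM26}, we assume that biased coins and uniform choices can be sampled exactly.

\paragraph{$d$-Hitting Set.} A \emph{hitting set} is a subset of $V$ that meets every edge, and $\opt(G)$ is the smallest size of one. The case $d = 2$ is Vertex Cover. We assume $d \ge 2$, since for $d = 1$ the decoder below is optimal on every permutation.

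\begin{definition}[Implicit Representation Scheme \cite{GLMRT10,KKM26}]
An $\eps$-DP \emph{implicit representation scheme} is a pair $(\cE, \cD)$. The encoder $\cE(G; k)$ is $\eps$-DP in $G$ for each integer $k \ge 0$. The decoder $\cD$ takes $G$ and the encoder's output, and returns a hitting set in polynomial time. The scheme has \emph{approximation ratio} $\alpha$ if this set has expected size at most $\alpha k$ whenever $\opt(G) \le k$.
\end{definition}

Note that privacy is required on all inputs, including those with $\opt(G) > k$.

\section{Algorithm for Vertex Cover and $d$-Hitting Set}

This section proves the following strengthening of Theorem~\ref{thm:kkm}.

\begin{theorem} \label{thm:main}
For every $\eps > 0$ and $d \ge 2$, $d$-Hitting Set admits an $\eps$-DP implicit representation scheme with approximation ratio $1 + \frac{4 \ln(d^2 + d + 1) + 1}{\eps}$ whose encoder always runs in time $d^{O(k)} \cdot N^{O(1)}$.
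\end{theorem}

\begin{definition}[Permutation Representation \cite{GLMRT10}] \label{def:perm}
The representation is a permutation $\pi$ of $V$. Writing $\min_\pi(e)$ for the first vertex of $e$ in $\pi$, the decoder returns $S_\pi(E) := \{\min_\pi(e) \mid e \in E\}$.
\end{definition}

If $\opt(G) = 0$, the decoder returns the empty set, so we may assume $k \ge 1$. Let $K := d^2 + d + 1$, and define the \emph{excess} of $\pi$ by
\[
\ex_E(\pi) := \max\{0, |S_\pi(E)| - k\}.
\]
For a fixed $\pi$, adding an edge adds at most one vertex to $S_\pi(E)$ and removes none. Hence it changes the excess by at most one.

\subsection{A Random Scan}

Our sampler is Algorithm~\ref{alg:scan}. We refer to the elements of the disjoint union $V \sqcup E$ as \emph{items}. Every vertex is on the list once it has been read, so the output is a permutation of $V$. We denote its distribution by $\mu_E$.

\begin{algorithm}[H]
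\caption{Random Scan ($\Scan$)}
\label{alg:scan}
\begin{algorithmic}[1]
\REQUIRE Hypergraph $G = (V, E)$, privacy parameter $\eps_0 > 0$.
\STATE Let $p \gets 1 - e^{-\eps_0}$, and let $\pi$ be the empty list.
\STATE Label each edge $e$ independently: with probability $p$, let $h(e)$ be a uniformly random vertex of $e$; otherwise, leave $h(e)$ blank.
\FOR{each item of $V \sqcup E$, in a uniformly random order $\sigma$}
\STATE If it is a vertex that is not yet listed, append it to $\pi$.
\STATE If it is an edge $e$ with no listed vertex and $h(e)$ is not blank, append $h(e)$ to $\pi$.
\ENDFOR
\RETURN $\pi$.
\end{algorithmic}
\end{algorithm}

\begin{lemma} \label{lem:scan}
$\Scan$ is $\eps_0$-DP. If $\opt(G) \le k$, then $\E_{\pi \sim \mu_E}\big[e^{-\eps_0 \ex_E(\pi)}\big] \ge K^{-k}$.
\end{lemma}

\begin{proof}
\textbf{Privacy:}
Let $E' = E \cup \{e\}$ with $e \notin E$. Fix a permutation $\tau$ and let $v := \min_\tau(e)$. Draw $\sigma$ and $h$ for $E'$, and compare three runs that use these labels:
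\begin{itemize}[nosep]
\item $\pi'$ is the output on $E'$ with the order $\sigma$.
\item $\pi_1$ is the output on $E$ when $e$ is deleted from $\sigma$.
\item $\pi_2$ is the output on $E$ when $e$ and $v$ are swapped in $\sigma$, and then $e$ is deleted.
\end{itemize}
Since $e$ and $v$ are fixed items, each of $\pi_1, \pi_2$ has distribution $\mu_E$ and is independent of $h(e)$.

If $e$ appends nothing in the first run, then $\pi' = \pi_1$. This holds in particular when $h(e)$ is blank, so $\mu_{E'}(\tau) \ge (1 - p) \mu_E(\tau)$.

Now suppose that $e$ does append a vertex and that $\pi' = \tau$. That vertex is the first vertex of $e$ in $\tau$, so $h(e) = v$. The item $v$ is then read after $e$ and does nothing. Moving $v$ to the position of $e$ appends the same vertex at the same moment, so $\pi_2 = \tau$. Therefore
\[
\mu_{E'}(\tau) \le \Pr[\pi_1 = \tau] + \Pr[h(e) = v \text{ and } \pi_2 = \tau] \le (1 + p) \mu_E(\tau).
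\]
As $1 + p \le \frac{1}{1 - p} = e^{\eps_0}$, the scan is $\eps_0$-DP.

\medskip
\textbf{Utility:}
Fix a hitting set $S^*$ of size at most $k$. During the scan, call an edge \emph{open} if it is unread and has no listed vertex. Call an item \emph{live} if it is an open edge or a vertex of an open edge. Live items are unread, and reading any other item leaves the set of open edges unchanged. A \emph{live step} is a step that reads a live item; let $L$ be the number of live steps.

We have $|S_\pi(E)| \le L$, because every edge stops being open at a live step, and all edges that do so at the same step have the same first vertex. Indeed, if the step appends a vertex, that is their first vertex. If it appends nothing, only the edge being read stops being open.

Call a live step \emph{good} if it appends a vertex of $S^*$. Condition on the items and labels read so far, and suppose that $m \ge 1$ edges are open. There are at most $(d + 1)m$ live items, and the next one to be read is uniform among them. It is thus an open edge with probability at least $\frac{1}{d+1}$, in which case its label lies in $S^*$ with probability at least $\frac{p}{d}$. So, whatever the past, the next live step is good with probability at least
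\[
q := \frac{p}{d(d+1)}.
\]
No live step can follow a $k$th good one, since all of $S^*$ is listed by then. Hence $L$ is stochastically dominated by the number of tosses of a $q$-biased coin needed to see $k$ heads. This number is $k + Y_1 + \dots + Y_k$, where the $Y_i$ are independent and $\Pr[Y_i = j] = q(1 - q)^j$ for $j \ge 0$. Thus $\ex_E(\pi)$ is dominated by $Y_1 + \dots + Y_k$. Using $e^{-\eps_0} = 1 - p$, we get
\[
\E\big[e^{-\eps_0 \ex_E(\pi)}\big] \ge \Big(\sum_{j \ge 0} q (1 - q)^j (1 - p)^j\Big)^k = \Big(\frac{q}{p + q - pq}\Big)^k \ge \Big(\frac{q}{p + q}\Big)^k = K^{-k}. \qedhere
\]
\end{proof}

\subsection{Small Excess via Rejection Sampling}

The encoder repeats the scan until it accepts a permutation or runs out of attempts.

\begin{algorithm}[H]
\caption{Rejection Sampling Encoder}
\label{alg:enc}
\begin{algorithmic}[1]
\REQUIRE Hypergraph $G = (V, E)$, privacy parameter $\eps > 0$, target size $k$.
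\STATE Let $\eps_0 \gets \eps/4$ and $T \gets 1 + \lceil \eps n K^k \rceil$.
\STATE Sample $t$ uniformly from $\{0, \dots, T - 1\}$.
\FOR{$i = 1, \dots, t$}
\STATE Sample $\pi \gets \Scan(G; \eps_0)$. With probability $e^{-\eps_0 \ex_E(\pi)}$, \textbf{return} $\pi$.
\ENDFOR
\RETURN $\bot$, which stands for a fixed public permutation.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pair Algorithm~\ref{alg:enc} with the decoder of Definition~\ref{def:perm}. A single attempt returns $\pi$ with probability $w(\pi) := \mu_E(\pi) e^{-\eps_0 \ex_E(\pi)}$, so it succeeds with probability $Z := \sum_\pi w(\pi) \in (0, 1]$. The encoder therefore outputs $\bot$ with probability $f(Z)$ and $\pi$ with probability $w(\pi) g(Z)$, where
\begin{equation} \label{eq:fg}
f(z) := \E_t\big[(1 - z)^t\big] = \frac{1 - (1 - z)^T}{Tz}, \qquad
g(z) := \E_t\Big[\sum_{i=0}^{t-1} (1 - z)^i\Big] = \frac{1 - f(z)}{z}.
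\end{equation}

\textbf{Privacy:}
On $(0, 1]$, the definitions show that $f$ and $g$ are non-increasing. The closed forms then show that $z f(z)$ and $z g(z)$ are non-decreasing. Hence, if $z$ changes by a factor of at most $c$ in either direction, so do $f(z)$ and $g(z)$.

Now replace $G$ by a neighbor. By Lemma~\ref{lem:scan}, and since the excess changes by at most one, each $w(\pi)$ changes by a factor of at most $e^{2\eps_0}$. The same is then true of $Z$, and so of $f(Z)$ and $g(Z)$. Every output probability thus changes by a factor of at most $e^{4\eps_0} = e^{\eps}$.

\medskip
\textbf{Utility:}
Suppose that $\opt(G) \le k$, so that $Z \ge K^{-k}$ by Lemma~\ref{lem:scan}. Conditioned on not being $\bot$, the output has distribution $w/Z$. By Jensen's inequality,
\[
\E_{\pi \sim w/Z}[\ex_E(\pi)] \le \frac{1}{\eps_0} \ln \sum_\pi \frac{w(\pi)}{Z} e^{\eps_0 \ex_E(\pi)} = \frac{1}{\eps_0} \ln \frac{1}{Z} \le \frac{4k \ln K}{\eps}.
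\]
The output $\bot$ adds at most $n f(Z) \le \frac{n}{TZ} \le \frac{1}{\eps}$ to the expected excess. The decoded set therefore has expected size at most $k + \frac{4k \ln K + 1}{\eps}$, which gives the stated ratio.

\medskip
\textbf{Running Time:}
There are fewer than $T$ scans and $K \le d^3$, so the time is $d^{O(k)} \cdot N^{O(1)}$ as long as $\eps \le 2n^2$.

In the degenerate range $\eps > 2n^2$, we use a trivial encoder instead. It looks for a hitting set of size at most $k$ by branching on the vertices of an unhit edge, in time $d^k \cdot N^{O(1)}$. It outputs a permutation that starts with this set (any permutation if there is none), except that with probability $\frac{1}{\eps n}$ it outputs a uniformly random one. When $\opt(G) \le k$, the expected size is at most $k + 1/\eps$. This encoder is $\eps$-DP because every permutation has probability at least $\frac{1}{\eps n \cdot n!} \ge e^{-\eps}$, using $\eps \le e^{\eps/2}$ and $n \cdot n! \le n^n \le e^{\eps/2}$.
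\end{proof}

\section{Conclusion and Open Questions}

We gave an elementary proof of the private FPT approximation for $d$-Hitting Set of \cite{KKM26}. For Vertex Cover, it yields ratio $1 + O(1/\eps)$ in time $2^{O(k)} \cdot n^{O(1)}$ for every $\eps > 0$. Two questions remain.
\begin{enumerate}[nosep]
\item \textbf{Large $\eps$.} For the permutation representation, \cite{KKM26} prove a lower bound of $1 + \Omega(e^{-\eps})$ and ask for the right dependence on $\eps$. Our improvement concerns small $\eps$ and leaves this gap open.
\item \textbf{Dependence on $d$.} The factor $\log d$ enters only through the bound $Z \ge K^{-k}$. Is it necessary for this representation?
\end{enumerate}

\end{document}
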